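\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fr}{\mathfrak}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Op}{\mathcal{O}^{\mathfrak p}_0}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{On Pieri's rule and the $A_\infty$-structure on extensions of parabolic Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the general vanishing theorem of Klamt and Stroppel: on the Ext algebra of the parabolic Verma modules in the principal block for $(\fr{gl}_{m+n},\fr{gl}_m\oplus\fr{gl}_n)$, the higher multiplications $m_s$ vanish for $s>n^2+2$. The proof applies Pieri's rule to the cochain complex of the nilradical. For a graded minimal model we lower the bound to $n^2/2+2$.
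\end{abstract}

\section*{Introduction}

The dimensions of the extension groups between parabolic Verma modules for Hermitian symmetric pairs are given by a recursion of Shelton \cite{She} and by product formulas of Biagioli \cite{Bia}. For the pair $(\fr{gl}_{m+n},\fr{gl}_m\oplus\fr{gl}_n)$, Eberhardt and Stroppel \cite{ES} have more recently described these groups through stratifications of open Richardson varieties. Their sum over the principal block is an algebra $E_m^n$, which carries higher multiplications $m_s$ as a minimal model of the endomorphism algebra of a projective resolution. The main result of Klamt and Stroppel \cite[Theorem 6.6]{KS} is that $m_s=0$ for $s>n^2+2$, whatever the value of $m$.

Their proof passes to Khovanov's diagram algebra by the equivalence of \cite{BS3}. It locates the terms of linear projective resolutions by a diagrammatic formula for Kazhdan--Lusztig polynomials, and bounds the morphisms between projectives by counting nested cups. These two estimates, together with the Delorme--Schmid theorem, feed into a count of degrees.

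We keep the final count, which is due to Klamt and Stroppel, and replace everything before it by one observation (Proposition \ref{range}). The number $\ell(\la)-\ell(\mu)-k$ attached to a non-zero group $\Ext^k(M(\la),M(\mu))$ counts the boxes of $n$ horizontal strips inside a Young diagram with at most $n$ columns. It therefore lies between $0$ and $n^2$. To see this we only look at the terms of the cochain complex of the nilradical as $\fr{gl}_m$-modules. The description of extensions by nilradical cohomology and the lower bound $0$ go back to Delorme \cite{Del} and Schmid \cite{Sch}; our contribution is to read off the upper bound from the same complex. The vanishing theorem (Theorem \ref{main}) follows at once. Its proof uses the basic properties of parabolic category $\mathcal O$ and Pieri's rule. It needs no diagram algebra, Kazhdan--Lusztig theory, translation functors or geometry, and none of the dimension formulas above.

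The introduction of \cite{KS} announces a model in which also $m_{n^2+2}=0$, one step beyond the theorem stated there. We obtain this in a final subsection, where the Koszul grading gives the stronger bound $n^2/2+2$ (Theorem \ref{graded}). The proof of Theorem \ref{main} does not depend on that subsection.

\section{Preliminaries and Category $\mathcal O^{\fr p}$}

Let $m,n\geq1$ and write $\fr g=\fr{gl}_{m+n}(\C)=\fr u^-\oplus\fr l\oplus\fr u$, where $\fr l=\fr{gl}_m\oplus\fr{gl}_n$ is block diagonal and $\fr u$, $\fr u^-$ are the upper right and lower left blocks. Put $\fr p=\fr l\oplus\fr u$ and $\rho=(m+n-1,\dots,1,0)$. Let $\La_m^n$ be the set of weights $\la$ such that $\la+\rho$ is a permutation of $\rho$ whose first $m$ entries decrease and whose last $n$ entries decrease. For $\la\in\La_m^n$ let $F(\la)$ be the simple $\fr l$-module of highest weight $\la$, let
\[
M(\la)=U(\fr g)\otimes_{U(\fr p)}F(\la)
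\]
be the parabolic Verma module, and let $L(\la)$ be its simple quotient. The $L(\la)$ are the simple objects of the principal block $\Op$ of parabolic category $\mathcal O$.

We use the following standard facts, see \cite[Chapter 9]{Hum}. The objects of $\Op$ are direct sums of finite dimensional simple $\fr l$-modules. There are enough projectives, and they are filtered by parabolic Verma modules. Taking restricted duals and twisting by transposition is a duality $N\mapsto N^\vee$ on $\Op$. Hence there are enough injectives, and they are filtered by modules $M(\nu)^\vee$.

For $\la\in\La_m^n$ and $i\leq m$, the $i$th entry of $\la+\rho$ lies between $m-i$ and $m+n-i=\rho_i$. Thus $0\geq\la_1\geq\dots\geq\la_m\geq-n$, that is,
\begin{equation}\label{columns}
\hat\la:=(-\la_m,\dots,-\la_1)\ \text{ is a Young diagram with at most $n$ columns.}
\end{equation}
We write $\ell(\la)$ for its number of boxes. (This is the usual length of $\la$.)

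Let $V=(\C^m)^*$, and let $\mathbb S_\alpha V$ be the Schur module of a Young diagram $\alpha$ with at most $m$ rows. It is a simple $\fr{gl}_m$-module and a summand of $V^{\otimes|\alpha|}$. On restriction to $\fr{gl}_m$, the module $F(\la)$ is a sum of copies of $\mathbb S_{\hat\la}V$, and each of the $n$ rows of the block $\fr u^-$ is a copy of $V$. The trace form and the Poincar\'e--Birkhoff--Witt theorem then give isomorphisms of $\fr{gl}_m$-modules
\begin{equation}\label{restrict}
\fr u^*\cong\fr u^-\cong V^{\oplus n},\qquad
M(\mu)\cong S(\fr u^-)\otimes F(\mu)\cong S(V)^{\otimes n}\otimes F(\mu).
\end{equation}
Finally we recall \emph{Pieri's rule} \cite[\S6.1]{FH}: $\mathbb S_\alpha V\otimes S^aV$ is the sum of the $\mathbb S_\beta V$, where $\beta$ has at most $m$ rows and arises from $\alpha$ by adding $a$ boxes, no two in the same column.

\section{The Ext algebra}

The algebra in question is
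\[
E_m^n=\bigoplus_{\la,\mu\in\La_m^n}\ \bigoplus_{k\geq0}\Ext^k(M(\la),M(\mu)),
\]
with extensions taken in $\Op$. The following lemma is classical, see \cite{Del}, \cite{Sch} and, for the parabolic setting, \cite[\S3.3]{BH}. We include the standard proof.

\begin{Lemma}\label{cochains}
For $\la\in\La_m^n$ and $N\in\Op$ we have
\[
\Ext^k(M(\la),N)\cong\Hom_{\fr l}\bigl(F(\la),H^k(\fr u,N)\bigr).
\]
\end{Lemma}

\begin{proof}
The cochain complex $\bigwedge^\bullet\fr u^*\otimes N$ consists of semisimple $\fr l$-modules and depends exactly on $N$. So the right hand side is a cohomological $\delta$-functor of $N$. For $k=0$ it is $\Hom_{\fr g}(M(\la),N)$, by Frobenius reciprocity. For $k>0$ the space $H^k(\fr u,M(\nu)^\vee)$ is the restricted dual of $H_k(\fr u^-,M(\nu))$, which is zero since $M(\nu)$ is free over $U(\fr u^-)$. Hence the $\delta$-functor vanishes on injectives in positive degrees, and is therefore the derived functor of $\Hom_{\fr g}(M(\la),-)$.
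\end{proof}

\begin{Prop}\label{range}
Let $\la,\mu\in\La_m^n$ and let $N$ be a quotient of $M(\mu)$. If $\Ext^k(M(\la),N)\neq0$, then
\[
0\leq\ell(\la)-\ell(\mu)-k\leq n^2.
\]
\end{Prop}

\begin{proof}
By Lemma \ref{cochains} the $\fr l$-module $F(\la)$ occurs in $\bigwedge^k\fr u^*\otimes N$, hence in $\bigwedge^k\fr u^*\otimes M(\mu)$. Restrict to $\fr{gl}_m$ and use \eqref{restrict}. Since $\bigwedge^k\fr u^*\otimes F(\mu)$ embeds in a sum of copies of $V^{\otimes(k+\ell(\mu))}$, the module $\mathbb S_{\hat\la}V$ occurs in
\[
S^{a_1}V\otimes\dots\otimes S^{a_n}V\otimes V^{\otimes(k+\ell(\mu))}
\]
for some $a_1,\dots,a_n\geq0$. Now apply Pieri's rule to one factor after another. Counting boxes gives $a_1+\dots+a_n=\ell(\la)-\ell(\mu)-k$. The $a_j$ boxes added in the $j$th step lie in different columns of $\hat\la$, so $a_j\leq n$ by \eqref{columns}.
\end{proof}

\section{The $A_\infty$-structure on $E_m^n$}

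An $A_\infty$-structure on $E_m^n$ consists of maps $m_s:(E_m^n)^{\otimes s}\to E_m^n$ of degree $2-s$ which satisfy Stasheff's identities, see \cite{Kel}. We write products from left to right.

\begin{Def}
An $A_\infty$-structure on $E_m^n$ \emph{respects the idempotents} if, for all $a_i\in\Ext(M(\mu_i),M(\nu_i))$, the element $m_s(a_1,\dots,a_s)$ lies in $\Ext(M(\mu_1),M(\nu_s))$ and is zero unless $\nu_i=\mu_{i+1}$ for all $i<s$.
\end{Def}

The minimal model of \cite{KS} comes from Merkulov's construction \cite{Mer}, in the form given in \cite{LPWZ}. Choose projective resolutions $P_\bullet(\la)$ of the $M(\la)$, and let
\[
A=\bigoplus_{\la,\mu}\Hom(P_\bullet(\la),P_\bullet(\mu))
\]
be the resulting differential graded algebra, with differential $\partial$ and cohomology $E_m^n$. Split each summand, degree by degree, as $B\oplus H\oplus L$, where $B$ are the coboundaries and $B\oplus H$ the cocycles. (In \cite{KS} it is implicit that the splitting is chosen summand by summand.) Let $\Pi$ be the projection onto $H$, which we identify with the cohomology. Let $Q$ be $(\partial|_L)^{-1}$ on $B$ and zero on $H\oplus L$. Then $m_1=0$, and for $s\geq2$
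\begin{equation}\label{merkulov}
m_s=\Pi\psi_s,\qquad \psi_s=\sum_{i=1}^{s-1}\pm\,(Q\psi_i)\cdot(Q\psi_{s-i}),\qquad Q\psi_1:=-\mathrm{id}.
\end{equation}
The signs will not matter. Each term of $\psi_s(a_1,\dots,a_s)$ is a bracketed product of $a_1,\dots,a_s$, in this order, with $Q$ inserted $s-2$ times. Since $Q$ and $\Pi$ preserve the summands of $A$, this structure respects the idempotents.

\begin{Theorem}[General Vanishing Theorem]\label{main}
Every $A_\infty$-structure on $E_m^n$ which respects the idempotents, in particular the minimal model \eqref{merkulov}, satisfies $m_s=0$ for all $s>n^2+2$.
\end{Theorem}

\begin{proof}
For $0\neq a\in\Ext^k(M(\la),M(\mu))$ put $d(a)=\ell(\la)-\ell(\mu)-k$. By Proposition \ref{range} we have $0\leq d(a)\leq n^2$. If $m_s\neq0$, there are $a_i\in\Ext^{k_i}(M(\mu_i),M(\mu_{i+1}))$ with $b=m_s(a_1,\dots,a_s)\neq0$. The element $b$ lies in $\Ext^{k}(M(\mu_1),M(\mu_{s+1}))$ for $k=\sum_ik_i+2-s$. The lengths telescope, so
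\begin{equation}\label{count}
n^2\geq d(b)=d(a_1)+\dots+d(a_s)+s-2\geq s-2.
\end{equation}
This is the claim.
\end{proof}

\subsection{A better bound for graded models}

An internal grading restricts the higher multiplications further, a principle used for instance in \cite{LPWZ}. For this supplement we quote three results of Brundan and Stroppel.
\begin{enumerate}
\item The block $\Op$ is equivalent to the category of finite dimensional modules over a graded algebra $K=\bigoplus_{r\geq0}K_r$ with $K_0=\bigoplus_\nu\C e_\nu$. The projective cover of $L(\nu)$ corresponds to $Ke_\nu$, and $M(\nu)$ to a graded quotient of $Ke_\nu$; see \cite{BS3} and \cite[\S5]{BS1}.
\item Each $M(\la)$ has a graded projective resolution in which $P_k(\la)$ is generated in degree $k$ \cite[Theorem 5.3]{BS2}.
\item If $e_\nu M(\mu)_r\neq0$, then $\mu$ arises from $\nu$ by reversing $r$ cups \cite[Theorem 5.2]{BS1}. A reversal exchanges one of the first $m$ entries of $\nu+\rho$ with a larger one among the last $n$, up to reordering. Hence $\ell(\nu)\geq\ell(\mu)+r$.
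\end{enumerate}
Form $A$ from the resolutions in (2). Its elements are matrices over $K$, and we say that an element has \emph{order} $r\geq0$ if its entries lie in $K_r$. Orders add under multiplication, and $\partial$ raises the order by one. So $E_m^n$ is graded by order, and we can choose $H$ and $L$ homogeneous. Then $\Pi$ preserves the order and $Q$ lowers it by one. We call the resulting model \emph{graded}. In it, $m_s$ lowers the total order by $s-2$.

\begin{Lemma}\label{order}
If $0\neq a\in\Ext^k(M(\la),M(\mu))$ has order $r$, then $r\leq d(a)$.
\end{Lemma}

\begin{proof}
A cocycle of order $r$ representing $a$ induces a non-zero map $P_k(\la)\to M(\mu)$. This map sends the generator of some summand $Ke_\nu$ to a non-zero element of $e_\nu M(\mu)_r$, so $\ell(\nu)\geq\ell(\mu)+r$ by (3). The resolutions in (2) are minimal, hence $\Ext^k(M(\la),L(\nu))\neq0$. Proposition \ref{range} for $N=L(\nu)$ gives $\ell(\nu)\leq\ell(\la)-k$. Therefore $r\leq\ell(\la)-k-\ell(\mu)$.
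\end{proof}

\begin{Theorem}\label{graded}
A graded minimal model on $E_m^n$ satisfies $m_s=0$ for all $s>n^2/2+2$, in particular for all $s\geq n^2+2$.
\end{Theorem}

\begin{proof}
If $m_s\neq0$, choose $a_1,\dots,a_s$ and $b\neq0$ as in the proof of Theorem \ref{main}, with $a_i$ of order $r_i$. Then $b$ has order $\sum_ir_i-(s-2)\geq0$. By Lemma \ref{order} we get $\sum_id(a_i)\geq\sum_ir_i\geq s-2$, and \eqref{count} improves to $n^2\geq2(s-2)$.
\end{proof}

\begin{Remark}
For $n=1$, Theorem \ref{graded} recovers the formality of $E_m^1$ \cite[Theorem 6.7]{KS}. For $n=2$ it gives $m_s=0$ for $s\geq5$. The explicit calculations behind \cite[Theorem 6.9]{KS} give $m_4=0$ as well; we have not reproved that special result.
\end{Remark}

\end{document}
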